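# A staircase of Larkin–Ovchinnikov crystals in the mean-field attractive Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pairing mean-field Hamiltonian of the attractive Hubbard chain in a Zeeman field, with no ansatz for the order parameter. For every attraction, chemical potential and field, we prove that no Fulde–Ferrell or η-pairing plane wave is a ground state. At strong attraction we find the true ground states. They are the BCS state, infinitely many pair crystals with magnetizations 1/2, 2/3, 3/4, …, and the normal state. The transitions between crystals are of first order and accumulate at a continuous transition to the normal state. For $x_*<2|\mu|/|U|<1$, with $x_*\approx0.37$, this is the complete phase diagram. For smaller $|\mu|$ it holds outside two narrow field windows, and the threshold $x_*$ is sharp.

## 1 Introduction

A superconductor with unequal spin populations can keep its pairing by modulating the order parameter in space [1,2]. This Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) state is sought (i) in anisotropic solids and (ii) in ultracold gases on optical lattices; see Ref. [3] for a review.

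Ptok, Cichy, Rodríguez and Kapcia [4,5] obtained a mean-field phase diagram of the attractive Hubbard chain by numerical minimization over plane waves $\Delta_j=\Delta_0e^{iQj}$. It contains the BCS, FFLO, η ($Q=\pi$) and normal (NO) phases. Their BCS–FFLO transition is discontinuous, as is their η–NO transition near half-filling. They also report that strong attraction suppresses the FFLO phase [5].

Plane waves are known to be too restrictive in related models. In the weakly coupled continuum, a soliton lattice has lower energy and the BCS–FFLO transition is continuous [6,7]. Numerical work on square and cubic lattices also favours standing waves [8,9]. The chain without the mean-field approximation has been treated by the Bethe ansatz [10]. To our knowledge, the global minimizers of the lattice mean-field problem in a field have not been determined.

Here we minimize the Hamiltonian of Ref. [4] over all complex $\Delta_j$. We obtain:

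(i) the exclusion of all plane waves with $Q\ne0$, at every coupling;

(ii) the ground states and critical fields at strong coupling;

(iii) the orders of the transitions, which at one fixed coupling are infinitely many.

Point (i) adapts the argument of Peierls and Overhauser [11,12]. Points (ii) and (iii) start from the anti-integrable limit of Ref. [13] and are close in spirit to Lemberger's work on the Falicov–Kimball chain [14]. The idea that a three-body interaction decides between a devil's staircase and a "harmless" one [15] is due to Fisher and Szpilka [16]. The new ingredients are closed formulas for the interactions and error bounds that are uniform in the period.

Section 2 defines the model and reduces it to a lattice gas. Section 3 states and proves the results, and Section 4 summarizes them and their limits.

## 2 Model and methods

On an open chain of $N$ sites, with $t>0$, $U<0$ and $h\ge0$, consider

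$$
\hat{\mathcal H}=-t\sum_{j\sigma}(\hat c^\dagger_{j\sigma}\hat c_{j+1\sigma}+\text{H.c.})-\sum_{j\sigma}(\mu+\sigma h)\hat n_{j\sigma}+U\sum_j(\Delta_j^*\hat c_{j\downarrow}\hat c_{j\uparrow}+\text{H.c.})-U\sum_j|\Delta_j|^2 .
\tag{1}
$$

A *ground state* is a field $\Delta\in\mathbb C^N$ that minimizes the lowest eigenvalue $\Omega$ of (1). Put

$$
\varepsilon=\frac{2t}{|U|},\qquad x=\frac{2|\mu|}{|U|},\qquad \bar h=\frac{2h}{|U|},
$$

and regard $2\Delta_j$ as a vector $d_j\in\mathbb R^2$. Up to inessential signs, the Bogoliubov–de Gennes matrix is

$$H=(x+\varepsilon A)\sigma_z+d\cdot\sigma ,$$

where $A$ is the adjacency matrix and $\sigma=(\sigma_x,\sigma_y)$. Its eigenvalues are $\pm E_1,\dots,\pm E_N$ with $E_i\geq0$, and

$$
\Omega=-\mu N+\frac{|U|}2F,\qquad F=\frac12\sum_j|d_j|^2-\sum_i\max(E_i,\bar h).
\tag{2}
$$

The magnetization $m=(N_\uparrow-N_\downarrow)/N$ is the fraction of the $E_i$ that lie below $\bar h$.

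Except in Theorem 1, we fix $0\le x<1$, which is the range where pairing exists at $t=0$, and take $\varepsilon$ small. We write

$$y=\sqrt{1-x^2},\qquad a=\frac1{1-x},\qquad b=\frac1{1+x}.$$

Positive constants $C,c$ may depend on $x$, but not on $N$, $\varepsilon$ or any distance.

### 2.1 Paired and unpaired sites

**Lemma 1.** *In a ground state every site is either unpaired, $|d_j|=O(\sqrt\varepsilon)$, or paired, $|d_j|=y+O(\sqrt\varepsilon)$. If $N_p$ sites are paired, then $m=1-N_p/N$ and*

$$
F+\bar hN=\bar hN_p+W,\qquad W=\frac12\sum_jd_j\cdot d_j-\operatorname{Tr}H\gamma .
\tag{3}
$$

*Here $\gamma$ is the spectral projection of $H$ for the disc $|z-1|<(1-x)/2$. For any other field made of paired and unpaired sites, $F+\bar hN\le\bar hN_p+W$.*

*Proof.* The sum of the displacements of the ordered eigenvalues is at most the trace norm of a perturbation [17]. Cutting the two bonds at $j$ therefore changes $F$ by $O(\varepsilon)$. Hence $r=|d_j|$ minimizes, up to $O(\varepsilon)$, the function

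$$\min\left\{\tfrac12r^2-\bar h,\ \tfrac12r^2-\sqrt{x^2+r^2}\right\}.$$

The two branches have nondegenerate minima: $-\bar h$ at $r=0$, and $-(1+x^2)/2$ at $r=y$. This gives the dichotomy.

It follows that $N_p$ levels lie near $1$ and the others lie near $x$. A paired site requires $\bar h\le(1+x^2)/2+O(\varepsilon)$, and an unpaired site requires $\bar h\ge(1+x^2)/2-O(\varepsilon)$. Since $x<(1+x^2)/2<1$, the levels above $\bar h$ are exactly those near $1$. This proves (3). The last assertion is immediate from (2). ∎

### 2.2 The lattice gas

Prescribe the set $X$ of paired sites and their phases. Write $d_j=(y+\alpha_j)(\cos\varphi_j,\sin\varphi_j)$ for $j\in X$. For $j\notin X$ write $d_j=\alpha_j$, with two components.

**Lemma 2.** *In a fixed small ball $\sup_j|\alpha_j|<\delta$, the function $W$ has exactly one critical point, and $\alpha=O(\varepsilon^2)$ there. The critical value is a sum over intervals,*

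$$W(X,\varphi)=\sum_Iw_I,\qquad |w_I|\le(C|\varepsilon|)^{2(|I|-1)}\quad(|I|\ge2).$$

*Each $w_I$ depends only on the data in $I$ and vanishes if $I\cap X=\emptyset$. The same holds on $\mathbb Z$ for finite $X$. All these quantities are analytic for small complex $\varepsilon$ and small $\operatorname{Im}\varphi_j$.*

*Proof.* Give each bond $e$ its own complex hopping, $|\varepsilon_e|<\varepsilon_1$, and let $\alpha$ be complex. The Neumann series around decoupled sites bounds $(z-H)^{-1}$ on the circle $|z-1|=(1-x)/2$. The bound holds in $\ell^1$, $\ell^2$ and $\ell^\infty$, uniformly in $N$ and $X$. Thus

$$
\partial W/\partial d_j=d_j-\operatorname{tr}\sigma\gamma(j,j)
\tag{4}
$$

is a bounded analytic map into $\ell^\infty$.

At $\alpha=0$ and $\varepsilon_e=0$ the gradient vanishes. The Hessian in $\alpha$ is then diagonal, with entries $y^2$ on $X$ and $1$ elsewhere. By Cauchy's estimates it stays close to this matrix as an operator on $\ell^\infty$, and by symmetry also on $\ell^1$. The contraction principle gives a unique analytic critical point. It is even in each $\varepsilon_e$, because the sign of a hopping can be gauged away.

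Let $W_I$ be the critical value of the isolated interval $I$, with $W_\emptyset=0$. Then $|W_I|\le C|I|$. Set $w_{\{j\}}=W_{\{j\}}$ and

$$w_{[i,j]}=W_{[i,j]}-W_{[i+1,j]}-W_{[i,j-1]}+W_{[i+1,j-1]} .$$

This vanishes when any bond of $[i,j]$ is cut. It is therefore divisible by $\prod_e\varepsilon_e^2$, and the Schwarz lemma in each variable gives the bound.

On $\mathbb Z$ with finite $X$, the kernel of $\gamma$ decays exponentially away from $X$. The contraction then runs in $\ell^1$, and $W$ is the limit of $W_I$. ∎

By Lemmas 1 and 2, the ground states are found by minimizing $\bar hN_p+W(X,\varphi)$. Replacing the open chain by $\mathbb Z$, with $X\subset[1,N]$, changes this quantity by $O(1)$. From now on $W(X,\varphi)$ refers to $\mathbb Z$.

Let $X=\{r_1<\dots<r_{N_p}\}$ have spacings $\ell_i=r_{i+1}-r_i$. By gauge invariance, the phases enter only through the independent variables

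$$s_i=(-1)^{\ell_i}e^{i(\varphi_{r_{i+1}}-\varphi_{r_i})}.$$

Denote the value of $W$ for a single paired site by $-\bar h_\infty$. For a cluster of consecutive paired sites $r_i,\dots,r_j$, define the interaction

$$W(r_i..r_j)-W(r_{i+1}..r_j)-W(r_i..r_{j-1})+W(r_{i+1}..r_{j-1}).$$

Only intervals containing both $r_i$ and $r_j$ survive in this combination, so

$$
|\text{interaction}|\le(C\varepsilon)^{2(r_j-r_i)} .
\tag{5}
$$

Calling the two-body and three-body interactions $V$ and $K$, we have

$$
W=-\bar h_\infty N_p+\sum_iV_{\ell_i}(s_i)+\sum_iK_{\ell_i\ell_{i+1}}(s_i,s_{i+1})+\text{longer clusters}.
\tag{6}
$$

## 3 Results and discussion

### 3.1 Phase diagram and order parameters

**Theorem 1.** *Let $U<0$, $\mu$ and $h\geq0$ be arbitrary. If $\Delta_j=\Delta_0e^{iQj}$ with $\Delta_0>0$ and $Q\notin2\pi\mathbb Z$, then $\lim\Omega/N$ is strictly larger than its ground-state value.*

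In particular, the FFLO and η states of Ref. [4] are never ground states, including at $U=-3t$. On the discontinuous BCS–FFLO and η–NO lines of that paper, a plane wave ties with the BCS or NO state. Both competitors therefore lose on those lines and, by continuity, near them.

Let $\mathrm{LO}_\ell$ be the pattern in which exactly every $\ell$-th site is paired. The polynomial

$$
P(S)=\tfrac14S^6+S^5-3S^4+27S^3-56S^2+48S-16
$$

increases on $[0,1]$, since $P'\ge69S^2-112S+48>0$ there. Also $P(0.86)<0<P(0.87)$. Define $x_*$ by $P(1-x_*^2)=0$, so that $0.36<x_*<0.375$.

**Theorem 2.** *Fix $0\le x<1$ and an integer $L$. For all sufficiently small $\varepsilon$ there are fields $0=h_0<h_1<h_2<\dots\to h_\infty$ with the following properties.*

*(a) Let $x>x_*$. For $h_{\ell-1}<h<h_\ell$, every ground state has the pattern $\mathrm{LO}_\ell$ apart from a number of sites that is bounded as $N\to\infty$. In that limit*

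$$
m=1-\frac1\ell,\qquad n=1+\frac{2\mu/|U|+O(\varepsilon)}{\ell},
$$

*where $n$ is the particle concentration. At $h=h_\ell$, a ground state consists of boundedly many domains of $\mathrm{LO}_\ell$ and $\mathrm{LO}_{\ell+1}$, with boundedly many exceptional sites. For $h>h_\infty$ the number of paired sites is bounded, and the bulk is normal with $m=n=1$.*

*(b) For $x\le x_*$, statement (a) holds outside the two windows $|h-h_\ell|\le C|U|\varepsilon^{4\ell}$, $\ell=1,2$. For $x<x_*$, neither $\mathrm{LO}_1$ nor $\mathrm{LO}_2$ has the ground-state energy per site at $h=h_1$.*

*(c) There is $\lambda=a\varepsilon+O(\varepsilon^3)$ such that, uniformly in $\ell\geq1$,*

$$
h_\infty=\frac{|U|}4+\frac{\mu^2}{|U|}+\frac{4t^2}{|U|}\,\frac{1+x^2}{1-x^2}+O\!\left(\frac{t^4}{|U|^3}\right),
$$

$$
h_\infty-h_\ell=\frac{|U|y^4}{8}(\ell+1)\Big[(a^\ell-b^\ell)^2+2\ell\big(a^{2\ell+1}+b^{2\ell+1}\big)\Big]\Big(\frac\lambda a\Big)^{2\ell}\big[1+O(\varepsilon^2)\big].
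$$

*(d) For $\ell\le L$, the lowest energy per site of $\mathrm{LO}_\ell$ is attained by a real field with $\Delta_{j+\ell}=(-1)^{\ell-1}\Delta_j$. In particular, $\mathrm{LO}_1$ is the uniform BCS state.*

For $x>x_*$ the sequence of phases is as follows.

| Field | Profile of $\Delta_j$ | $m$ |
|---|---|---|
| $h<h_1$ | $+\,+\,+\,+\,\dots$ (BCS) | $0$ |
| $h_1<h<h_2$ | $+\,0\,-\,0\,\dots$ | $1/2$ |
| $h_2<h<h_3$ | $+\,0\,0\,+\,0\,0\,\dots$ | $2/3$ |
| $h_3<h<h_4$ | $+\,0\,0\,0\,-\,0\,0\,0\,\dots$ | $3/4$ |
| ⋮ | ⋮ | ⋮ |
| $h>h_\infty$ | $0$ (NO) | $1$ |

The amplitude is $|\Delta_j|=y/2+O(\varepsilon^2)$ on paired sites and $O(\varepsilon^2)$ elsewhere. The field thus dilutes the paired sites while leaving their amplitude almost unchanged. By (d), the pair momenta are locked to $\pm\pi m$ modulo $2\pi/\ell$.

The magnetization jumps by $1/[\ell(\ell+1)]$ at $h_\ell$, so these transitions are of first order. For $x>x_*$ this includes the BCS–FFLO transition, in contrast to the continuum results [6,7]. The concentration also jumps there, by about $x/2$.

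The final transition is continuous for every $x<1$, including half-filling. By (c),

$$
1-m\sim\frac{2\ln(1/\lambda)}{\ln[\,|U|/(h_\infty-h)\,]}\qquad(h\uparrow h_\infty).
$$

The modulated region has width of order $t^2/|U|$, so there is no direct BCS–NO transition in this regime.

### 3.2 Proof of Theorem 1

Put $d_0=2\Delta_0$. In the frame that rotates with the wave, $H$ has the bands $E(k)$ and $-E(-k)$, where

$$
E(k)=\zeta+\sqrt{\xi^2+d_0^2},\qquad \xi=x+2\varepsilon\cos\tfrac Q2\cos k,\qquad \zeta=2\varepsilon\sin\tfrac Q2\sin k .
$$

The upper eigenvector can be chosen with both components positive. Moreover $F/N\to d_0^2/2-\int\max(|E|,\bar h)\,dk/2\pi$.

*Case 1: $|E|\le\bar h$ everywhere.* The field $d=0$ has strictly lower energy.

*Case 2: $|E|\ge\bar h$ everywhere.* Wherever $\zeta\ne0$,

$$
\frac{|E(k)|+|E(-k)|}2=\max\Big(|\zeta|,\sqrt{\xi^2+d_0^2}\Big)<\frac12\sum_\pm\sqrt{(\xi\pm\zeta)^2+d_0^2}.
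$$

After integration, this shows that the uniform field of amplitude $d_0$ has strictly lower energy.

*Case 3: $|E|-\bar h$ takes both signs.* Since $E(k)+E(-k)>0$, the function $E-\bar h$ takes both signs too. By analyticity there are $k_1\ne k_2$ with $E(k_1)=E(k_2)=\bar h$ and

$$E(k_1+p)<\bar h<E(k_2+p)\qquad\text{for small }p>0 .$$

Add to $d$ a wave of amplitude $\delta$ that transfers momentum $k_2-k_1$ in the rotating frame. The first term of $F/N$ rises by $\delta^2/2$. By positivity of the eigenvectors, the matrix element between these two upper-band states is at least $c\delta$.

Now use

$$-\sum_i\max(E_i,\bar h)=\bar hN+\min_{0\le\Gamma\le1}\operatorname{Tr}(H-\bar h)\Gamma .$$

For each small $p>0$, replace the occupied state $k_1+p$ by the lower eigenvector of this $2\times2$ block, and keep all other occupied states. The two diagonal entries differ by $O(p)$, so the gain is at least $c\delta^2/(p+\delta)$. Its integral is at least $c\delta^2\ln(1/\delta)$, which exceeds the cost for small $\delta$. ∎

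### 3.3 Interactions at arbitrary distance

Let $v_\ell(s)$ be the coefficient of $\varepsilon^{2\ell}$ in $V_\ell$. Let $\kappa_\ell(s,s')$ be the coefficient of $\varepsilon^{4\ell}$ in $K_{\ell\ell}$. The next lemma shows that these terms dominate at fixed $\varepsilon$, however large $\ell$ is.

**Lemma 3.** *There is $\lambda=a\varepsilon+O(\varepsilon^3)$ such that, uniformly in the phases and in $1\le\ell\le\ell'$,*

$$
V_\ell=\lambda^{2\ell}\big[a^{-2\ell}v_\ell+O(\ell\varepsilon^2)\big],\qquad
K_{\ell\ell'}=\lambda^{4\ell}\big[\delta_{\ell\ell'}a^{-4\ell}\kappa_\ell+O(\ell^4\varepsilon^2)\big].
$$

*By reflection, the same holds for $K_{\ell'\ell}$.*

*Proof.* We construct an odd analytic function $\lambda(\varepsilon)$ and prove, for complex $\varepsilon$ in a fixed small disc,

$$
|V_\ell|\le C\ell|\lambda|^{2\ell},\qquad|K_{\ell\ell'}|\le C\ell^4|\lambda|^{4\ell}.
\tag{7}
$$

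By (5), the quotients $V_\ell/\lambda^{2\ell}$ and $K_{\ell\ell'}/\lambda^{4\ell}$ are even analytic functions with the stated values at $\varepsilon=0$. The lemma then follows from the Schwarz lemma.

*Step 1: one paired site.* Place it at $0$. Its projection $\gamma$ has rank one, with eigenvalue $E=1+O(\varepsilon^2)$. Write $B=d\cdot\sigma$, and let $R_0$ be the resolvent for $d=0$.

Let $\lambda(\zeta)$ be the small root of $\varepsilon(\lambda+\lambda^{-1})=\zeta$. The two diagonal components of $R_0(z;j,j')$ are bounded by $C|\lambda(z\mp x)|^{|j-j'|}$. The derivative

$$\partial_\zeta\ln\lambda=-(\zeta^2-4\varepsilon^2)^{-1/2}$$

is bounded and has negative real part in the relevant region. Hence $\lambda:=\lambda(E-x)$ satisfies $|\lambda|\ge|\lambda(E+x)|$.

For $j\neq0$, the field $d_j$ vanishes if any bond between $0$ and $j$ is cut. As in Lemma 2, this gives $|d_j|\le(C|\varepsilon|)^{2|j|}$, and so $\sum_j|d_j||\lambda|^{-|j|}\le C$. The gradient (4) vanishes; for the phase direction at $0$ this follows by symmetry. Combining this with $\gamma=R_0(E)B\gamma BR_0(E)$ improves the decay to

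$$
|d_j|\le C|\lambda|^{2|j|}.
\tag{8}
$$

Now work on the circle $|z-E|=(1-x)/(4\ell)$. There

$$|R_0(j,j')|\le C\Lambda^{|j-j'|},\qquad \Lambda=|\lambda|e^{C/\ell},\qquad \Lambda^\ell\le C|\lambda|^\ell .$$

The resolvent $R_1$ of the one-site solution has norm at most $C\ell$ on this circle. By (8), the scattering matrix $\mathcal T=B+BR_1B$ satisfies

$$
\sum_{j,j'}\Lambda^{-|j|}\,|\mathcal T(j,j')|\,\Lambda^{-|j'|}\le C\ell .
\tag{9}
$$

*Step 2: a trial field.* Take two or three paired sites with spacings at least $\ell$. As a trial field, use the sum of the translated and rotated one-site solutions $d^{(i)}$. Its resolvent is given by the multiple-scattering series [18]

$$
R=R_0+\sum R_0\mathcal T_{i_1}R_0\cdots\mathcal T_{i_n}R_0 ,
$$

in which consecutive indices differ. By (9), the series converges on the circle when $C\ell\Lambda^\ell<1$. This holds for all $\ell$ if the $\varepsilon$-disc is small.

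A term with $n\ge2$ defines a closed tour $r_{i_1}\to\dots\to r_{i_n}\to r_{i_1}$. Suppose it has $J\ge2$ nonzero legs and total length $D\ge J\ell$. By (9), the $\ell^1$ norm of its site-diagonal part is at most

$$
(C\ell)^n\big(1+|r_{i_n}-r_{i_1}|\big)\Lambda^D\le(C\ell)^{J+1}(D/\ell)\Lambda^D .
$$

Here $n=J$ if $i_n\neq i_1$, and $n=J+1$ otherwise. There are at most $C2^J$ terms with $J$ legs. Summing gives two estimates:

- all tours together contribute $O(\ell^3|\lambda|^{2\ell})$;
- tours through both outer sites of a triple have $D\ge4\ell$ and contribute $O(\ell^5|\lambda|^{4\ell})$.

The circle has length $O(1/\ell)$. Therefore $\oint R\,dz/2\pi i$ differs from the sum of the one-site projections by $O(\ell^2|\lambda|^{2\ell})$ in the site-diagonal $\ell^1$ norm. Its trace, an integer, equals $N_p$, so this projection is $\gamma$. By (4), the gradient of $W$ at the trial field is $O(\ell^2|\lambda|^{2\ell})$ in $\ell^1$.

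For the energy we use

$$\operatorname{Tr}H\gamma=N_pE+\oint(z-E)\operatorname{Tr}(R-R_0)\,\frac{dz}{2\pi i}.$$

Terms with $n=1$ contribute zero, and tours gain a factor $O(\ell^{-2})$. By (8), the cross terms in $\frac12\sum_jd_j\cdot d_j$ are $O(\rho|\lambda|^{2\rho})$ for two sites at distance $\rho$.

Thus the trial interaction of a pair is $O(\ell|\lambda|^{2\ell})$. In the three-body combination, all terms confined to one adjacent pair cancel, which leaves $O(\ell^3|\lambda|^{4\ell})$.

*Step 3: relaxation.* The trial field violates the prescribed phases by $O(|\lambda|^{2\ell})$. The Hessian in Lemma 2 is uniformly invertible on $\ell^1$. Hence the true critical point lies within $O(\ell^2|\lambda|^{2\ell})$ of the trial field. By Taylor's formula, their energies differ by $O(\ell^4|\lambda|^{4\ell})$. This proves (7). ∎

### 3.4 Signs of the interactions

**Lemma 4.** *The two-body coefficient is*

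$$
v_\ell(s)=\frac{y^4}4\Big[a^{2\ell}(1+2\ell a)+b^{2\ell}(1+2\ell b)+2(ab)^\ell\operatorname{Re}s\Big].
\tag{10}
$$

*The three-body coefficient has the following properties.*

1. $\kappa_1(-1,-1)=P(y^2)/y^8$.
2. $\kappa_2(-1,-1)<0$ *if* $x>x_*$.
3. $\kappa_\ell(-1,-1)<0$ *for all* $\ell\ge3$.
4. *There is $\ell_0$ such that $\kappa_\ell(s,s')\le-c\ell^4a^{4\ell}$ for all $\ell\ge\ell_0$ and all phases.*

*Proof. Step 1: the leading terms.* We need the coefficient of $\prod_e\varepsilon_e^2$, where the product runs over all bonds between the outer paired sites. We may therefore work modulo each $\varepsilon_e^4$.

Up to single-site terms, $-\operatorname{Tr}H\gamma=\oint\ln\det(z-H)\,dz/2\pi i$. In the expansion of the logarithm, an interval contributes only through one round trip. With single-site resolvents $G_j$, its weight is

$$
-\operatorname{Res}\operatorname{tr}\big(G_i\sigma_zG_{i+1}\cdots G_j\cdots G_{i+1}\sigma_z\big)\prod_e\varepsilon_e^2 .
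$$

Res denotes the sum of the residues near $z=1$. The weight vanishes unless the interval contains a paired site.

Eliminating $\alpha$ joins such intervals into trees. Each bond is used once, so the intervals meet only at endpoints, two at a time. At a joint, both weights are differentiated in $\alpha$ and contracted with $-1/y^2$ at a paired site, or with $-1$ at an unpaired site.

Put $p=z^2-1$, $q=z^2-x^2$, $a_z=(z-x)^{-1}$ and $b_z=(z+x)^{-1}$. The resolvents of an unpaired site, and of a paired site with phase zero, are

$$
G_0=\begin{pmatrix}a_z&0\\0&b_z\end{pmatrix},\qquad
G=\frac1p\begin{pmatrix}z+x&y\\y&z-x\end{pmatrix},\qquad
G-G_0=\frac yp\begin{pmatrix}ya_z&1\\1&yb_z\end{pmatrix}.
$$

Consider the self-energy that a paired site at distance $\ell$ induces at the origin. We subtract its value when that site is unpaired.

The direct round trip gives diagonal entries $y^2a_z^{2\ell-1}/p$ and $y^2b_z^{2\ell-1}/p$, and an off-diagonal entry $ys\,q^{1-\ell}/p$. There can also be one joint in between. At distance $i$ from itself, the paired site induces the field $y(-y^{-2})^i$ times its phase factor. The joints therefore add

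$$
ys\sum_{j=1}^{\ell-1}q^{-j}y^{-2(\ell-j)}=\frac{ys}p\big(y^{2-2\ell}-q^{1-\ell}\big)
$$

to the off-diagonal entry. The total is

$$
\Sigma=\frac{y^2}p\begin{pmatrix}a_z^{2\ell-1}&sy^{1-2\ell}\\ \bar sy^{1-2\ell}&b_z^{2\ell-1}\end{pmatrix},
$$

up to $s\leftrightarrow\bar s$, which depends on the side. The joint part has no pole at $z=1$. Hence

$$
v_\ell=-\operatorname{Res}\operatorname{tr}[(G-G_0)\Sigma]=-\operatorname{Res}\frac{y^4}{p^2}\big(a_z^{2\ell}+b_z^{2\ell}+2y^{-2\ell}\operatorname{Re}s\big),
$$

which is (10). For three sites, the middle one either is or is not a joint. This gives

$$
\kappa_\ell=-\operatorname{Res}\operatorname{tr}(G\Sigma G\Sigma')-\frac{g\,g'}{y^2},\qquad g=-\operatorname{Res}\operatorname{tr}(G\sigma_xG\Sigma),
\tag{11}
$$

where primes refer to the other side.

*Step 2: a closed formula.* Put $S=y^2$ and $u=-p/S$. Let $\langle f\rangle_n$ be the coefficient of $u^n$ in $f(u)(1-Su)^{-1/2}$. Then

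$$\operatorname{Res}\,f/p^{n+1}=\tfrac12(-S)^{-n}\langle f\rangle_n .$$

With $T_\ell$ the Chebyshev polynomial, $a_z^{2\ell}+b_z^{2\ell}=2q^{-\ell}T_\ell(1+2x^2/q)$. Define

$$
\tau(u)=(1-u)^{1-\ell}\,T_\ell\Big(1+\frac{2x^2}{S(1-u)}\Big)+\operatorname{Re}s .
$$

Matrix multiplication gives

$$
\operatorname{tr}G\Sigma=\frac{2S^{2-\ell}\tau}{p^2},\qquad
\det G\Sigma=\frac{S^{3-2\ell}\big[(1-u)^{1-2\ell}-1\big]}{p^3},
$$

$$
g=-2yS^{-\ell}\Big(\langle\tau\rangle_2-\frac S4\operatorname{Re}s\Big).
$$

All Taylor coefficients of $\tau$ are nonnegative, and

$$S^{-\ell}\langle\tau\rangle_2\ge\tfrac14\ell(\ell-1)a^{2\ell}.$$

So for large $\ell$, the second term of (11) is at most $-c\ell^4a^{4\ell}$. The first term is $O(\ell^3a^{4\ell})$, by integration over a circle of radius $c/\ell$. This proves property 4.

For $s=s'=-1$, use $\operatorname{tr}M^2=(\operatorname{tr}M)^2-2\det M$ to obtain

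$$
\kappa_\ell=-4S^{1-2\ell}\mathcal B,\qquad
\mathcal B=\frac1S\Big(\langle\tau\rangle_2+\frac S4\Big)^2-\frac12\Big\langle\tau^2+\frac u2\big[(1-u)^{1-2\ell}-1\big]\Big\rangle_3 .
\tag{12}
$$

For $\ell=1$ we have $\tau=2(1-S)/[S(1-u)]$, and (12) becomes

$$
S^4\kappa_1=(1-S)^2\big(32S+12S^2+6S^3+\tfrac52S^4\big)+S^3+\tfrac12S^4-\big(4-2S-\tfrac32S^3\big)^2=P(S).
$$

This is property 1.

*Step 3: the sign for $\ell\ge2$.* The Taylor coefficients of $T_\ell$ at $1$ are positive. Hence

$$
\tau=\sum_{i=0}^\ell\pi_i(1-u)^{-\nu_i}-1,\qquad \nu_i=\ell-1+i,
$$

with $\pi_0=1$, $\pi_1=2\ell^2x^2/S$ and all $\pi_i\ge0$.

Freeze the $\pi_i$ and increase the remaining $S$ in $\mathcal B$ up to $1$. The bracket $\langle\cdot\rangle_3$ increases. In terms of the Taylor coefficients $\tau_n$, the first term is the square of

$$\tau_2S^{-1/2}+\big(\tfrac12\tau_1+\tfrac14\big)S^{1/2}+\tfrac38\tau_0S^{3/2}.$$

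This decreases on $(0,1]$, because

$$\tau_2-\tfrac12\tau_1=\tfrac12\sum_i\pi_i\nu_i^2\ge\tfrac14+\tfrac98\tau_0 .$$

Thus $\mathcal B$ is at least its value at $S=1$. That value is a symmetric quadratic form $\sum_{i,i'}M_{ii'}\pi_i\pi_{i'}$. Write $\nu=\nu_i$ and $\nu'=\nu_{i'}$. For $i=i'=0$,

$$M_{00}=\tfrac14\nu^4+\tfrac12\nu^3-\tfrac12\nu-\tfrac5{16}.$$

For $i=0<i'$,

$$12M_{0i'}=3\nu^2\nu'^2+3\nu\nu'(\nu+\nu'+1)-\nu^3-\tfrac94\nu^2-\tfrac54\nu+\tfrac32\nu'^2+3\nu'+\tfrac98 .$$

For $1\le i\le i'$,

$$12M_{ii'}=3\nu^2\nu'^2+3\nu\nu'(\nu+\nu'+1)-\nu^3-\nu'^3-\tfrac94(\nu^2+\nu'^2)-\tfrac54(\nu+\nu')-\tfrac3{16}.$$

The second expression is positive because $\nu'>\nu\ge1$. In the third, $2\le\nu\le\nu'<2\nu$. Then $3\nu\nu'(\nu+\nu')\ge\nu^3+\nu'^3$ and $3\nu^2\nu'^2\ge6(\nu^2+\nu'^2)$, so it is positive too.

For $\ell\ge3$ we also have $M_{00}>0$, which proves property 3. For $\ell=2$ we have $M_{00}=-1/16$ and $M_{01}=119/32$. Therefore $\mathcal B\ge48x^2-1/16$, which proves property 2. ∎

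### 3.5 Proof of Theorem 2

Take $\ell_0\ge\max(L,3)$. Call $\ell$ *regular* if $\ell\ge3$ or if $x>x_*$.

*Phase locking.* Suppose the phases minimize $W(X,\cdot)$, and let a spacing $\ell\le\ell_0$ carry the variable $s$. By (5) and (10), the dependence of $W$ on $s$ is

$$\tfrac12y^{4-2\ell}\varepsilon^{2\ell}\operatorname{Re}s+O(\varepsilon^{2\ell+2}).$$

Hence $s=-1+O(\varepsilon)$. For such phases, Lemmas 3 and 4 give

$$
K_{\ell\ell}\le-c\ell^4\lambda^{4\ell}\qquad\text{for every regular }\ell .
\tag{13}
$$

*Pure patterns.* Let $\mathcal V_\ell$ be the interaction energy per spacing of an infinite $\mathrm{LO}_\ell$ pattern, minimized over the phases. By (5), the minimal energies of finite pieces are additive up to a bounded error. So this limit exists, and a finite piece attains it up to $O(1)$ in total. Also by (5),

$$\mathcal V_\ell=\min_sV_\ell(s)+O\big((C\varepsilon)^{4\ell}\big).$$

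Lemma 3 and (10) then give

$$
\mathcal V_\ell=(\lambda/a)^{2\ell}\,v_\ell(-1)\,[1+O(\varepsilon^2)],\qquad c\ell\lambda^{2\ell}\le\mathcal V_\ell\le C\ell\lambda^{2\ell}.
\tag{14}
$$

Relative to the normal state, the energy per site of $\mathrm{LO}_\ell$ is $e_\ell=(\bar h-\bar h_\infty+\mathcal V_\ell)/\ell$. Therefore

$$
e_{\ell+1}-e_\ell=\frac{\bar h_\ell-\bar h}{\ell(\ell+1)},\qquad \bar h_\ell:=\bar h_\infty-(\ell+1)\mathcal V_\ell+\ell\,\mathcal V_{\ell+1}.
\tag{15}
$$

By (14), $\bar h_\ell$ increases strictly to $\bar h_\infty$. Set $h_\ell=|U|\bar h_\ell/2$, also for $\ell=\infty$. For $h_{\ell-1}<h<h_\ell$, the unique smallest of the pure energies is $e_\ell$, and it is negative.

The two round trips from a single paired site to its neighbours give

$$\bar h_\infty=\tfrac12(1+x^2)+2\varepsilon^2(1+x^2)/y^2+O(\varepsilon^4).$$

Together with (14) and (15), this proves (c).

*Arbitrary patterns.* Take any $X$ with minimizing phases. Divide its spacings into maximal runs of equal spacings.

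Consider a run of $J$ spacings $\ell$, and let $Y$ be the sum of its internal interactions. Repeat the run periodically, with its phases, and use it as a trial state for $\mathcal V_\ell$. Each junction adds one term $K_{\ell\ell}$, together with longer clusters of total size $O((C\varepsilon)^{6\ell})$. For regular $\ell$, (13) then gives

$$Y\ge J\mathcal V_\ell+c\ell^4\lambda^{4\ell}.$$

The remaining clusters in (6) contain unequal spacings. Assign each one to a run that carries its smallest spacing, say $\ell$. The cluster crosses an end of that run. At each end, the assigned terms are:

- at most one $K_{\ell\ell'}$ with $\ell'>\ell$, which is $O(\varepsilon^2\ell^4\lambda^{4\ell})$ by Lemma 3;
- for each $j\ge3$, at most $j-1$ clusters of $j$ spacings, each bounded by $(C\varepsilon)^{2j\ell}$.

Their sum is $O(\varepsilon^2\ell^4\lambda^{4\ell})$, uniformly in $\ell$. Consequently

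$$
W\ge-\bar h_\infty N_p+\sum_i\mathcal V_{\ell_i}+\sum_{\rm runs}\chi_\ell ,
\tag{16}
$$

where $\chi_\ell=c\ell^4\lambda^{4\ell}>0$ for regular $\ell$, and $\chi_\ell=-C\varepsilon^{4\ell}$ otherwise.

Let $e=\inf_\ell e_\ell$. This is negative for $h<h_\infty$ and zero for $h\ge h_\infty$. A pure pattern, or the normal state, gives $F+\bar hN\le Ne+O(1)$. Comparing with (3) and (16), every ground state satisfies

$$
\sum_i\ell_i(e_{\ell_i}-e)+|e|\Big(N-\sum_i\ell_i\Big)+\sum_{\rm runs}\chi_\ell\le O(1).
\tag{17}
$$

*Proof of (a).* For $x>x_*$, all terms in (17) are nonnegative. If $h<h_\infty$, the non-optimal $e_\ell$ are bounded away from $e$. The non-optimal spacings and the two end regions therefore have bounded total length. At $h=h_\ell$, the last sum in (17) also bounds the number of runs. If $h>h_\infty$, each spacing costs at least $\bar h-\bar h_\infty$, so $N_p$ is bounded.

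Lemma 1 gives $m$. For the concentration, $|U|$ times the derivative of the levels in $\mu$ gives

$$n=1\pm\operatorname{Tr}(\sigma_z\gamma)/N,$$

with the sign of $\mu$. The projection $\gamma$ has rank $N_p$ and lies within $O(\varepsilon)$ in norm of its value for decoupled sites. Hence $\operatorname{Tr}\sigma_z\gamma=N_p[x+O(\varepsilon)]$.

*Proof of (b).* Only runs with $\ell=1,2$ can have $\chi_\ell<0$. Outside the windows, (15) gives the following, with $C'$ as large as we like if the windows are widened by a constant factor.

- If $\ell$ is not optimal, then $e_\ell-e\ge C'\varepsilon^{4\ell}$.
- If $\ell$ is optimal, then $e_{\ell'}-e\ge C'\varepsilon^{4\ell}$ for every $\ell'\neq\ell$.

Unless there is only one run, each negative $\chi_\ell$ is thus absorbed by a quarter of the cost of a non-optimal spacing in or next to its run. Each spacing is charged at most three times, so the argument for (a) applies.

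For $x<x_*$, property 1 of Lemma 4 gives $\kappa_1=\kappa_1(-1,-1)>0$. By phase locking,

$$\mathcal V_1\ge\min V_1+\kappa_1\varepsilon^4-O(\varepsilon^5).$$

The pattern with alternating spacings $1,2$ has interaction energy at most $\min V_1+\min V_2+O(\varepsilon^6)$ per period. This is less than $\mathcal V_1+\mathcal V_2$. At $h_1$ this pattern therefore beats both $\mathrm{LO}_1$ and $\mathrm{LO}_2$.

*Proof of (d).* In a pure pattern with $\ell\le L$, write $s_i=-e^{i\theta_i}$. By (10) and the analyticity in Lemma 2, the Hessian of $W$ in $\theta$ is

$$\tfrac12y^{4-2\ell}\varepsilon^{2\ell}\operatorname{diag}(\cos\theta_i)+O(\varepsilon^{2\ell+2})$$

in the row-sum norm. So $W$ is strictly convex on the cube $|\theta_i|\le\pi/3$, which contains every minimizer by phase locking. Complex conjugation shows that $W$ is even in $\theta$. Its minimum is therefore at $\theta=0$.

The contraction of Lemma 2 also applies in $\ell^\infty$ to the infinite pattern. By uniqueness, its critical point is real and satisfies $d_{j+\ell}=(-1)^{\ell-1}d_j$. ∎

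## 4 Summary

We have minimized the mean-field Hamiltonian of Ref. [4] over all order parameters. Its plane-wave FFLO and η phases are not ground states at any coupling. At strong attraction, the region between the BCS and normal phases is filled by infinitely many commensurate crystals. Repulsion between two paired sites produces the plateaus, and attraction among three makes the steps between them direct. The steps accumulate at a continuous transition to the normal state. The BCS state jumps straight to the period-four crystal for $x>x_*$ and does not for $x<x_*$.

Two questions remain open. The threshold on $|U|/t$ in Theorem 2 depends on $x$ and has not been computed, so the value $U=-3t$ is covered only by Theorem 1. For $x\le x_*$, we have not identified the phases inside the two windows, whose widths are $O(t^4/|U|^3)$ and $O(t^8/|U|^7)$.

The theorems concern the Hamiltonian (1), which omits Hartree terms and fluctuations of the pair field. They make no claim about the exact Hubbard chain, whose partially polarized phase is gapless [10].
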